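\documentclass[leqno]{article}
\usepackage{amsmath, amssymb}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frp}{\mathfrak p}
\newcommand{\fru}{\mathfrak u}
\newcommand{\frm}{\mathfrak m}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\JW}{{}^J\!W}
\newcommand\pf{\noindent {\bf Proof: }}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\para}[1]{\medskip\setcounter{equation}{0}\noindent(#1)}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
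\newtheorem{cor}{Corollary}

\begin{document}
\title{\bf Loewy structure of baby Verma modules of arbitrary nilpotent
$p$-character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\frg$ be the Lie algebra of a simple algebraic group $G$ in large
characteristic. Abe and Kaneda proved that the restricted $\frg$-modules
induced from simple modules of a parabolic subalgebra are rigid, and found
their Loewy length. We treat all nilpotent $p$-characters. A module induced
from a simple module for a parabolic $P$ always has Loewy length at most
$1+\dim G/P$. At singular weights the Abe--Kaneda length remains an upper
bound if $G$ is classical or if the $p$-character is supported on the Levi
subalgebra. In the latter case the modules of regular weight are rigid and
attain the bound. Examples for $SL_4$ and $SL_5$ show that rigidity needs both
of these hypotheses.
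\end{abstract}

Let $G$ be a simple and simply connected algebraic group over an algebraically
closed field $\Bbbk$ of characteristic $p>0$, with Lie algebra $\frg$. Every
simple $\frg$-module is a module for a reduced enveloping algebra
$U_\chi(\frg)$, $\chi\in\frg^*$, and a theorem of Kac and Weisfeiler reduces
the study of these algebras to nilpotent $\chi$. The case $\chi=0$ is that of
the Frobenius kernel $G_1$. This paper concerns the Loewy structure of induced
modules for general nilpotent $\chi$.

For $\chi=0$ and large $p$ this structure is known. Andersen and Kaneda
\cite{AK} treated baby Verma modules of regular weight. Abe and Kaneda treated
parabolically induced modules, first of regular weight \cite{AbK15} and then of
any weight \cite{AbK}. All of them are rigid, with layers given by periodic
Kazhdan--Lusztig polynomials. For $\chi\ne0$, Jantzen \cite{J99a, J99b}
analysed the subregular case, and \cite{LSY} contains results and conjectures
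on Loewy lengths for $\chi$ of standard Levi form. Bezrukavnikov and
Mirkovi\'c \cite{BM} constructed positive gradings on all regular blocks, and
Bezrukavnikov and Losev \cite{BL} combined these with parabolic induction to
compute dimensions of simple modules. The arguments of \cite{AbK} need the
induced module to be graded, with a simple head and a simple socle. For general
$\chi$ none of these properties is available.

We fix some notation in order to state the result. Let $T\subset B$ be a
maximal torus and a Borel subgroup, $\Lambda$ the weight lattice, $R$ the root
system, $R^+$ the set of roots of $B$, $R^\rs$ the set of simple roots, and
$\rho$ half the sum of $R^+$. The Weyl group $W$ and the affine Weyl group
$W_a=W\ltimes p\bbZ R$ act by $w\bullet\nu=w(\nu+\rho)-\rho$. For
$J\subseteq R^\rs$ let $P_J\supseteq B$ be the standard parabolic subgroup,
with Levi subgroup $G_J$, root system $R_J$, and Lie algebra
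$\frp_J=\frg_J\oplus\fru_J$. Let $\fru_J^-$ be the opposite nilradical. Put
\[
d_J(\nu)=|\{\alpha\in R^+\setminus R_J\mid
\langle\nu+\rho,\alpha^\vee\rangle\not\equiv0 \bmod p\}|.
\]
A weight $\nu$ is $p$-regular if $d_\emptyset(\nu)=|R^+|$. We call $\nu$
\emph{small} if some $\nu'\in\nu+p\Lambda$ satisfies
$|\langle\nu'+\rho,\alpha^\vee\rangle|<p$ for all $\alpha\in R$.

Let $\chi\in\frg^*$ be any linear form vanishing on
$\frb=\operatorname{Lie}B$. For a $U_\chi(\frg_J)$-module $Y$, on which we let
$\fru_J$ act trivially, put
\[
\Delta_J(Y)=U_\chi(\frg)\otimes_{U_\chi(\frp_J)}Y .
\]
The baby Verma modules are the $Z(\nu)=\Delta_\emptyset(\nu)$,
$\nu\in\Lambda$. Any simple $U_\chi(\frg_J)$-module is a quotient of the baby
Verma module for $\frg_J$ of some weight $\nu$, which we call a highest weight
of it. We say that $\chi$ is \emph{$J$-split} if $\chi(\fru_J^-)=0$. We write
$\ell\ell(M)$ for the Loewy length of a module $M$, and
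$\rad_iM=\rad^iM/\rad^{i+1}M$. A module is rigid if its radical and socle
series agree.

\begin{thm}
Assume $p\gg0$. Let $\chi(\frb)=0$, let $J\subseteq R^\rs$, and let $E$ be a
simple $U_\chi(\frg_J)$-module of highest weight $\nu$.

(i) One always has $\ell\ell(\Delta_J(E))\leq1+\dim G/P_J$. If $G$ is of
classical type, or $\nu$ is small, or $\chi$ is $J$-split, then
\[
\tag{$*$}\ell\ell(\Delta_J(E))\leq1+d_J(\nu).
\]

(ii) If $\chi$ is $J$-split and $\nu$ is $p$-regular, then $\Delta_J(E)$ is
rigid of Loewy length $1+\dim G/P_J$.

(iii) $\ell\ell(Z(\nu))=1+\dim G/B$ if and only if $\chi=0$ and $\nu$ is
$p$-regular.

(iv) Rigidity can fail if either hypothesis of (ii) is dropped. There is a
non-rigid $Z(\nu)$ for $SL_5$ with $\nu$ $p$-regular, and one for $SL_4$ with
$\chi$ of standard Levi form and $\nu$ on a single wall.
\end{thm}

By \cite{AbK} equality holds in $(*)$ at $\chi=0$. Thus, for every $J$ and
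$\nu$, no smaller bound is valid for all $\chi$. For $\chi$ of standard Levi
form we also express the layers through Lusztig's canonical basis, in (3.6). We
do not prove $(*)$ when, simultaneously, $G$ is exceptional, $\nu$ is not small
and $\chi$ is not $J$-split. In that case (2.4) gives an intermediate bound.

The condition $p\gg0$ means that $p$ exceeds the Coxeter number and that the
results of \cite{BM} recalled in (1.3) hold for all nilpotent orbits of all
Levi subgroups of $G$. It depends only on $R$, but we give no explicit bound.

To prove (i) we filter the module induced from a big projective module of
$\frg_J$, by degenerating $\frb$ inside the Springer fibre. We then compare
this filtration with the grading for $\frg_J$, from below in one extreme alcove
and from above in the other. Controlling Loewy series by wall-crossing goes
back to Irving \cite{I}, and the passage from gradings to rigidity is that of
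\cite{BGS}, as in \cite{AbK}.

\begin{center}
$1^\circ$ {\bf Translation functors and gradings}
\end{center}

We assume $p\gg0$ throughout. All $\frg$-modules are finite dimensional.

\para{1.1}
Put $\lambda=-2\rho$, and let $A^-$ be its alcove. Let $S_a$ be the set of
reflections in the walls of $A^-$, and $S=S_a\cap W$, which we identify with
$R^\rs$. For a weight $\mu\in\overline{A^-}$ with stabilizer $W_\mu$ in $W_a$,
let $\cC(\mu)$ be the category of $U_\chi(\frg)$-modules of generalized
Harish-Chandra character $\mu$. Put $\cC=\cC(\lambda)$, and let $\frm$ be the
corresponding maximal ideal of $U(\frg)^G$. We have translation functors
$T_\lambda^\mu$ and $T_\mu^\lambda$. If $W_\mu=W_K$ is generated by
$K\subset S_a$, put $\theta_K=T_\mu^\lambda T_\lambda^\mu$, and write
$\theta_s=\theta_{\{s\}}$. The following facts are standard; see
\cite[\S\S B, C]{J99b} and \cite[\S2]{BMR06}.
\begin{itemize}
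\item[(T1)] Translation functors are exact and biadjoint. They are
equivalences within a facet, and compose transitively towards more singular
facets. The functor $T_\lambda^\mu$ sends each simple module to a simple module
or to $0$, and the simples it does not annihilate correspond bijectively to the
simples of $\cC(\mu)$. One has $[T_\lambda^\mu T_\mu^\lambda M]=|W_\mu|[M]$.
\item[(T2)] $W_a$ acts on the Grothendieck group of $\cC$, and $\theta_K$ acts
as $\sum_{w\in W_K}w$.
\item[(T3)] $Z(-\rho)$ is simple and projective. The module
$\bP=T_{-\rho}^\lambda Z(-\rho)$ is the projective cover and injective hull of
the unique simple $L_0$ with $\theta_SL_0\neq0$, and every simple of $\cC$
occurs in it. The algebra $\End(\bP)$ is the coinvariant algebra of $W$, and
$U(\frg)^G$ maps onto it. The same holds for any weight of $A^-$ in place of
$\lambda$.
\end{itemize}

Call a module $M$ \emph{$K$-null} if $\theta_KM=0$, and a simple module
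\emph{$K$-free} if it is not $K$-null. If $L$ is $K$-free, (T1) shows that
$\theta_KL$ has head and socle $L$, and that $[\theta_KM:L]=|W_K|[M:L]$ for all
$M$. Moreover
\begin{equation}
\text{$L$ is $K$-free if and only if it is $s$-free for every $s\in K$.}
\end{equation}
Necessity is transitivity. Conversely, if $L$ is $s$-free for all $s\in K$,
then the functional $[\,?:L]$ is $W_K$-invariant, so $[\theta_KL:L]=|W_K|$.

By adjunction $\theta_KM$ has no nonzero $K$-null submodule or quotient. Hence
the image $t_KM$ of the counit $\theta_KM\to M$ is the smallest submodule with
$K$-null quotient. Likewise the kernel $r_KM$ of the unit $M\to\theta_KM$ is
the largest $K$-null submodule.

\para{1.2}
Fix $J$. We mark the corresponding objects for $G_J$ with a bar, as in
$\bar\cC$, $\bar T$, $\bar\theta$, $\bar\frm$, $\bar Z$, except that the
analogues of $\bP$ and $L_0$ are written $Q$ and $E_0$. The \emph{height} is
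the linear form on $\Lambda$ equal to $0$ on $J$ and to $1$ on
$R^\rs\setminus J$.

Let $\JW_a$ be the set of $w\in W_a$ such that $w\bullet\lambda$ and $\lambda$
lie in the same alcove for $G_J$. Then $\JW=W\cap\JW_a$ is the set of minimal
representatives of $W_J\backslash W$. Its longest element $w^J$ has length
$D=\dim G/P_J$. For $w\in\JW_a$ define an exact functor
\[
I_w=\Delta_J\circ\bar T_\lambda^{w\bullet\lambda}:\bar\cC\to\cC.
\]

\begin{lem}
Let $w\in\JW_a$ and let $\mu\in\overline{A^-}$ be a weight.

(i) $T_\lambda^\mu I_w\simeq\Delta_J\bar T_\lambda^{w\bullet\mu}$.

(ii) For $Y\in\bar\cC(w\bullet\mu)$, the module $T_\mu^\lambda\Delta_J(Y)$ has
a natural filtration with subquotients $I_x\bar T_{w\bullet\mu}^\lambda Y$,
$x\in wW_\mu\cap\JW_a$. The height of $x\bullet\lambda$ weakly decreases from
submodule to quotient.

(iii) If $s\in S_a$, $ws\in\JW_a$ and $w\bullet\lambda<ws\bullet\lambda$, then
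the counit $\theta_sI_w\to I_w$ is surjective with kernel $I_{ws}$.

(iv) If $w\in\JW$, $K\subseteq S$ and $K'=wKw^{-1}\subseteq J$, then
$\theta_KI_w\simeq I_w\bar\theta_{K'}$. Hence $t_KI_w=I_wt_{K'}$ and
$r_KI_w=I_wr_{K'}$.
\end{lem}

\pf
Let $V$ be the simple $G$-module defining the translation functor. Filter it by
height, with subquotients the $G_J$-modules $V_i$. By the tensor identity
$V\otimes\Delta_J(Y)$ is filtered by the $\Delta_J(V_i\otimes Y)$. By
\cite[II.7.7]{J03} the only weights of $V$ contributing to the required
Harish-Chandra character are $w\bullet\mu-w\bullet\lambda$ in (i), and the
$x\bullet\lambda-w\bullet\mu$, $x\in wW_\mu$, in (ii). These are extremal, so
they yield the stated translation functors for $G_J$.

Parts (iii) and (iv) are the cases where $wW_\mu\cap\JW_a$ is $\{w,ws\}$ and
$\{w\}$ respectively. In (iii) the counit comes from $V^*\otimes V\to\Bbbk$,
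which respects the filtrations. It therefore vanishes on $I_{ws}$. On the
quotient it induces the counit of a translation equivalence for $G_J$, which is
bijective.
\qed

\medskip
Applying (ii) to $Z(-\rho)=\Delta_J(\bar Z(-\rho))$ gives
\begin{equation}
\text{$I_1Q$ is a quotient of $\bP$, and $I_{w^J}Q$ is a submodule of $\bP$.}
\end{equation}
The algebra $U(\frg)^G$ acts on $\Delta_J(Y)$ through its map to
$U(\frg_J)^{G_J}$, which is \'etale at regular weights. So (T3) for $G_J$ gives
\begin{equation}
\text{$\frm$ and $I_w(\bar\frm)$ induce the same endomorphisms of $I_wQ$.}
\end{equation}

\para{1.3}
Let $\cB_\chi$ be the Springer fibre, the variety of Borel subalgebras on which
$\chi$ vanishes. A cocharacter associated to $\chi$ makes $\Gm$ act on it. For
$\frb'\in\cB_\chi$ let $Z_{\frb'}(\nu)$ be the baby Verma module induced from
$\frb'$. We use the following consequence of \cite{BMR08, BMR06, BM}.

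There is an equivalence between $\cC$ and the category of modules over a finite
dimensional graded algebra $\bbE=\bigoplus_{i\geq0}\bbE_i$, with $\bbE_0$
semisimple, such that the following hold.
\begin{itemize}
\item[(G1)] The image of $U(\frg)^G$ in $\bbE$ is generated by elements of
degree $2$. Together with $\bbE_0$ and $\bbE_1$ it generates $\bbE$.
\item[(G2)] For $K\subseteq S$ the functor $\theta_K$ is given by a graded
bimodule. For $s\in S$ there are natural maps $\eta:\mathrm{id}\to\theta_s$ and
$\varepsilon:\theta_s\to\mathrm{id}$ of degree $1$, which agree with the unit
and the counit up to automorphisms of $\theta_s$.
\item[(G3)] The $Z_{\frb'}(\lambda)$ are the fibres of a $\Gm$-equivariant
vector bundle of $\bbE$-modules on $\cB_\chi$.
\end{itemize}
Here $\bbE$ is the fibre at $\chi$ of the endomorphism algebra of the tilting
bundle of \cite[Th.~1.6.7]{BM} on the Grothendieck resolution. Over the Slodowy
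slice the summands of this bundle have $\Gm$-equivariant structures for which
the endomorphism algebra is Koszul modulo the coordinates of the Cartan
subalgebra, and these coordinates have degree $2$
\cite[\S\S5.3, 5.5, 6.1]{BM}. This is (G1). The functor $\theta_K$ corresponds
to $\pi^*\pi_*$ for the equivariant map $\pi$ to a partial Grothendieck
resolution \cite[\S2.2]{BMR06}, \cite[\S5.4]{Ri}. For $K=\{s\}$ the functors
$\pi^!$ and $\pi^*$ differ by a degree shift of $2$, which gives (G2). Finally
the $Z_{\frb'}(\lambda)$ correspond to skyscraper sheaves \cite[\S3.1]{BMR08},
so the bundle in (G3) is the dual of the tilting bundle.

We use (G1) and (G2) also for the derived group of $G_J$.

\para{1.4}
A \emph{filtered module} is an $M\in\cC$ with a finite decreasing filtration
such that $\bbE_jF^iM\subseteq F^{i+j}M$. Its layers are semisimple, and
$\gr M$ is a graded $\bbE$-module. Put
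\[
[M:L]_v=\sum_i[F^iM/F^{i+1}M:L]\,v^i .
\]
We write $M\geq a$, resp.\ $M\leq b$, if $\gr M$ lives in degrees $\geq a$,
resp.\ $\leq b$. Submodules and quotients carry the induced filtrations, and a
graded module is filtered by the $M_{\geq i}$.

As $\theta_K$ is exact, its bimodule is graded projective on the right. Hence
$\theta_K$, $K\subseteq S$, acts on filtered modules, commutes with $\gr$, and
respects induced filtrations. For $s\in S$ let $\kappa_sM$ be the kernel of
$\varepsilon:\theta_sM\to M$, filtered as a submodule of $\theta_sM$.

\begin{lem}
Let $M$ be a filtered module and $s\in S$.

(i) If $M\geq a$, then $\kappa_sM\geq a$.

(ii) If $L$ is $s$-free, then $[\kappa_sM:L]_v=v[M:L]_v$.

(iii) Suppose $\gr M$ has no nonzero $s$-null quotient. Then
$\gr\kappa_sM=\kappa_s\gr M$. If moreover all $s$-free factors of $M$ have
degree $<b$, then $M\leq b$.

(iv) If $\gr M$ has no nonzero $s$-null submodule and all $s$-free factors of
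$M$ have degree $>a$, then $M\geq a$.
\end{lem}

\pf
Let $L$ be $s$-free of degree $0$. By (G2) the simple head of $\theta_sL$ has
degree $-1$ and its simple socle has degree $1$. All other factors therefore
have degree $0$, and they are $s$-null by (1.1).

It follows that, for $M\geq a$, the module $\theta_s\gr M$ lives in degrees
$\geq a-1$ and $\varepsilon$ is injective in degree $a-1$. This gives (i).

It also follows that $[\theta_sM:L]_v=(v+v^{-1})[M:L]_v$. Let $e\in\bbE_0$ be a
primitive idempotent for $L$. The cokernel of $\gr\varepsilon$ is $s$-null, so
$e\theta_sM\to eM$ is surjective on associated graded spaces. Hence it is
strict, and (ii) follows.

In (iii) the whole map $\gr\varepsilon$ is surjective, which gives the first
claim. Under the further hypothesis $\theta_s\gr M$ lives in degrees $\leq b$,
with only $s$-free factors in degree $b$. So $\gr M$ lives in degrees
$\leq b+1$, with only $s$-free factors in degree $b+1$. There are no such
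factors by hypothesis. Part (iv) follows in the same way from the injectivity
of $\gr\eta$.
\qed

\begin{center}
$2^\circ$ {\bf The bound on the Loewy length}
\end{center}

In this section $\chi$ is subject only to $\chi(\frb)=0$.

\para{2.1}
Put $n=|R_J\cap R^+|$. Grade the projective module $Q$ with its head $E_0$ in
degree $0$, and put $Q^j=Q_{\geq j}$ and $Q_j=Q^j/Q^{j+1}$. The occurrences of
$E_0$ in $Q$ are recorded by $\End(Q)$. By (T3) and (G1) this is the
coinvariant algebra of $W_J$ with generators in degree $2$. So the socle of $Q$
has degree $2n$, and $Q^{2n+1}=0$.

Let $0\leq j\leq2n$ and $s\in J$. Apply (1.4.iii) to $Q/t_sQ^j$, and (1.4.iv)
to the preimage in $Q$ of $r_s(Q/Q^{j+1})$. Since the head and the socle of $Q$
are $s$-free, we obtain
\begin{equation}
Q^{j+1}\subseteq t_sQ^j,\qquad r_s(Q/Q^{j+1})\subseteq Q_j.
\end{equation}
Let $k$ and $l$ be the least integers with $2k>j$ and $j+2l>2n$. Then
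\begin{equation}
\bar\frm^kQ\subseteq Q^{j+1},\qquad Q^j\subseteq\{x\in Q\mid\bar\frm^lx=0\},
\end{equation}
and both quotients are $J$-null. Indeed, in each inclusion the two sides
contain the same factors $E_0$. For the first this holds because the
coinvariant algebra is generated in degree $2$, and for the second because it
satisfies Poincar\'e duality.

\para{2.2}
The next lemma compares $G_J$ with $G$. It assumes no compatibility between
induction and the gradings.

\begin{lem}
Let $w\in\{1,w^J\}$, and let $F$ be any structure of filtered module on $I_wQ$.
Let $0\leq j\leq 2n+1$.

(i) If $I_wQ\geq0$, then $I_wQ^j\subseteq F^j$.

(ii) If $I_wQ\leq2n+D$, then $F^{j+D}\subseteq I_wQ^j$.
\end{lem}

\pf
Put $K=w^{-1}Jw$. This is a subset of $S$, so (1.2.iv) applies to it and to
each of its elements.

(i) The case $j=0$ is the hypothesis. Suppose $I_wQ^j\subseteq F^j$, and let
$X$ be the image of $I_wQ^{j+1}$ in the semisimple module $F^j/F^{j+1}$. For
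$s\in K$ we have $I_wQ^{j+1}\subseteq t_sI_wQ^j$ by (2.1.1), and $t_sI_wQ^j$
has no nonzero $s$-null quotient. So every factor of $X$ is $s$-free for all
$s\in K$, hence $K$-free by (1.1.1).

On the other hand $I_w(\bar\frm^kQ)=\frm^kI_wQ\subseteq F^{2k}\subseteq
F^{j+1}$ by (1.2.2) and (G1). So $X$ is $K$-null by (2.1.2). Thus $X=0$.

(ii) The case $j=2n+1$ is the hypothesis. Suppose
$F^{j+1+D}\subseteq I_wQ^{j+1}$. Then the image of $F^{j+D}$ in
$I_w(Q/Q^{j+1})$ is semisimple. By (2.1.1) each simple summand of it which is
$s$-null for some $s\in K$ lies in $I_wQ_j$. Hence the image $X$ of $F^{j+D}$
in $I_w(Q/Q^j)$ has only $K$-free factors.

On the other hand $\frm^lF^{j+D}\subseteq F^{2n+D+1}=0$. So $X$ is $K$-null by
(1.2.2) and (2.1.2). Thus $X=0$.
\qed

\para{2.3}
We now construct filtrations to which the lemma applies. The orbit map
$\Gm\to\cB_\chi$ of $\frb$ extends to $\mathbb P^1$. Pull back the bundle of
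(G3). Its sections over one of the two standard charts form a graded
$\bbE[t]$-module $\mathcal M$ with $\deg t=-1$, free over $\Bbbk[t]$. We have
$\mathcal M/(t-1)\mathcal M\simeq Z(\lambda)$ and
$\mathcal M/t\mathcal M\simeq Z_{\frb_0}(\lambda)$ for some
$\frb_0\in\cB_\chi$. The images of the $\mathcal M_i$ make $Z(\lambda)$ a
filtered module with $\gr Z(\lambda)\simeq Z_{\frb_0}(\lambda)$.

All of (1.2) applies with $\frb_0$ in place of $\frb$, and with the same
functors $\theta_K$. Let $N_w$ be the analogue of $I_wQ$ for $\frb_0$. The
restriction of $\chi$ to the new Levi subalgebra may lie in a different orbit,
but this will not matter.

Fix a reduced expression $w^J=s_1\cdots s_D$, and put
$w_i=s_1\cdots s_i\in\JW$. We filter $I_1Q$ through the isomorphism
$I_1Q\simeq\theta_JZ(\lambda)$ of (1.2.iv). We then filter each $I_{w_i}Q$
through the isomorphism of functors $I_{w_i}\simeq\kappa_{s_i}I_{w_{i-1}}$ of
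(1.2.iii). By (1.2.iii) for $\frb_0$, the module $N_{w_{i-1}}$ has no nonzero
$s_i$-null quotient. So (1.4.iii) and induction give
\begin{equation}
\gr I_{w_i}Q\simeq N_{w_i}\qquad(0\leq i\leq D).
\end{equation}

By (1.2.1) the head of $N_1$ is $L_0$. Shift the filtrations so that it has
degree $0$; then $I_1Q\geq0$. Now $N_1$ is a graded quotient of $\bP$, and is
killed by $\frm^{n+1}$ by (1.2.2). Hence (T3) and (G1) show that $L_0$ occurs
in it only in degrees $\leq2n$. As $L_0$ is $s$-free for every $s\in S$,
(1.4.ii) gives
\begin{equation}
\text{$L_0$ occurs in $I_{w_i}Q$ only in degrees between $i$ and $2n+i$.}
\end{equation}
The socle of $N_{w^J}$ is $L_0$ by (1.2.1), and it contains the part of highest
degree. Therefore $I_{w^J}Q\leq2n+D$.

\begin{prop}
For $0\leq i\leq D$ and $0\leq j\leq2n+1$ one has
\[
F^{j+D}I_{w_i}Q\subseteq I_{w_i}Q^j\subseteq F^jI_{w_i}Q.
\]
In particular the filtered module $I_{w_i}Q_j$ lives in degrees $j,\dots,j+D$.
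\end{prop}

\pf
The second inclusion holds for $i=0$ by (2.2.i), and then for all $i$ by
(1.4.i).

Put $M_i=I_{w_i}(Q/Q^j)$. The first inclusion says that $M_i\leq j+D-1$, and it
holds for $i=D$ by (2.2.ii). Assume it for some $i>0$. Applying (1.4.ii) to
$I_{w_{i-1}}Q$ and to its submodule $I_{w_{i-1}}Q^j$, and subtracting, we get
$[M_i:L]_v=v[M_{i-1}:L]_v$ for every $s_i$-free $L$. So the $s_i$-free factors
of $M_{i-1}$ have degree $<j+D-1$. By (1), $\gr M_{i-1}$ is a quotient of
$N_{w_{i-1}}$, so it has no nonzero $s_i$-null quotient. Now (1.4.iii) gives
$M_{i-1}\leq j+D-1$.
\qed

\para{2.4}
Let $E$ be a simple $U_\chi(\frg_J)$-module of highest weight $\nu$. Changing
$\nu$ modulo $p\Lambda$, we may assume
$|\langle\nu+\rho,\alpha^\vee\rangle|\leq p$ for all $\alpha$. Then
$\nu=x\bullet\mu$ with $x\in W$ and $\mu\in\overline{A^-}$. Put
$K=S\cap W_\mu$, and let $w$ be the minimal element of $W_JxW_K$. By (T1) there
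is a simple $E'\in\bar\cC$ with $E\simeq\bar T_\lambda^{w\bullet\mu}E'$. So
(1.2.i) gives
\begin{equation}
\Delta_J(E)\simeq T_\lambda^\mu I_wE'.
\end{equation}
By (T3), $E'$ is a direct summand of some $Q_j$.

Let $y$ be the longest of the minimal representatives of
$(w^{-1}W_Jw\cap W_K)\backslash W_K$. Then $wy\in\JW$,
$\ell(wy)=\ell(w)+\ell(y)$, and
\[
\ell(y)=|\{\alpha\in R^+\setminus R_J\mid
\langle\nu+\rho,\alpha^\vee\rangle=0\}|.
\]
Choose the reduced expression in (2.3) to pass through $w$ and $wy$. For every
$K$-free $L$, (1.4.ii) gives
\[
[I_{wy}Q_j:L]_v=v^{\ell(y)}[I_wQ_j:L]_v .
\]
By the proposition the $K$-free factors of $I_wQ_j$ therefore have degrees in
$[j,\,j+D-\ell(y)]$. The functor $T_\lambda^\mu$ kills all other factors and
preserves semisimplicity. Hence $T_\lambda^\mu I_wQ_j$ has Loewy length at most
$1+D-\ell(y)$, and so does its summand $\Delta_J(E)$. We have proved

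\begin{thm}
Let $\chi(\frb)=0$, and let $E$ be a simple $U_\chi(\frg_J)$-module of highest
weight $\nu$, chosen with $|\langle\nu+\rho,\alpha^\vee\rangle|\leq p$ for all
$\alpha\in R$. Then
\[
\ell\ell(\Delta_J(E))\leq1+|\{\alpha\in R^+\setminus R_J\mid
\langle\nu+\rho,\alpha^\vee\rangle\neq0\}|.
\]
\end{thm}

The right hand side is at most $1+D$, and for small $\nu$ the theorem gives
$(*)$. In classical types every weight is small. In type $A$ take the usual
coordinates of $\nu+\rho$ in $[0,p-1]$. In types $B$, $C$, $D$ take them to be
integers of absolute value $<p/2$, which is possible as $p$ is odd.

\para{2.5}
Put $J(\chi)=\{\alpha\in R^\rs\mid\chi(\frg_{-\alpha})\neq0\}$. For $J=J(\chi)$
the restriction of $\chi$ to $\frg_J$ is regular nilpotent. So $\bar Z(\nu)$ is
simple \cite[\S10]{J98}, and $Z(\nu)=\Delta_J(\bar Z(\nu))$.

\begin{cor}
One has $\ell\ell(Z(\nu))\leq1+\dim G/P_{J(\chi)}$. If $\chi\neq0$, then
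$\ell\ell(Z(\nu))\leq\dim G/B$.
\end{cor}

\pf
The first claim is a case of (2.4). Suppose $\ell\ell(Z(\nu))>\dim G/B$. The
$Z_{\frb'}(\nu)$ form a vector bundle of $U_\chi(\frg)$-modules on $\cB_\chi$,
and the locus where a given power of the radical of $U_\chi(\frg)$ acts
nontrivially is open. So the same inequality holds on a dense open subset of an
irreducible component $C$ of $\cB_\chi$.

For $\frb'$ in this subset, the first claim shows that $\chi$ vanishes on every
minimal parabolic subalgebra strictly containing $\frb'$. By continuity this
holds for all $\frb'\in C$. Thus, for each projection
$\pi_\alpha:G/B\to G/P_{\{\alpha\}}$, the irreducible variety
$\pi_\alpha^{-1}\pi_\alpha(C)$ lies in $\cB_\chi$, and hence equals $C$. This
forces $C=G/B$, and so $\chi=0$.
\qed

\begin{center}
$3^\circ$ {\bf The Loewy structure in the split case}
\end{center}

In this section $\chi$ is $J$-split.

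\para{3.1}
The algebra $U_\chi(\frg)$ is now graded by height, and so is each
$\Delta_J(Y)$. We place the generating subspace of $I_wY$ at the height of
$w\bullet\lambda$. This grading is distinct from the one in (1.3).

Let $E$ be simple. The module $\Delta_J(E)$ is free over the local Frobenius
algebra $U_0(\fru_J^-)$. Its $\fru_J^-$-coinvariants and invariants are its
components of greatest and of least height, and both are simple
$\frg_J$-modules. Hence $\Delta_J(E)$ has a simple head $L(E)$ and a simple
socle. Every simple $U_\chi(\frg)$-module is some $L(E)$.

Each nonzero homogeneous component of $L(E)^{\fru_J}$ generates $L(E)$, so
$L(E)^{\fru_J}=E$. Thus $\Hom(\Delta_J(Y),L(E))=\Hom(Y,E)$ for every $Y$. This
gives the first of the following statements.
\begin{itemize}
\item[(a)] $\Delta_J(\rad Y)\subseteq\rad\Delta_J(Y)$. Every submodule of
$\Delta_J(Y)$ containing the radical is $\Delta_J(Y')+\rad\Delta_J(Y)$ for some
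$Y'\subseteq Y$.
\item[(b)] $\soc\Delta_J(Y)\subseteq\Delta_J(\soc Y)$. Every submodule of the
socle is $\Delta_J(Y')\cap\soc\Delta_J(Y)$ for some $Y'\subseteq Y$.
\end{itemize}
The second follows from the first for $-\chi$, since $\Delta_J(Y)^*$ is induced
from a twist of $Y^*$ by a character.

\para{3.2}
Let $E\in\bar\cC$ be simple, and let $w$ and $s\in S_a$ be as in (1.2.iii).

\begin{lem}
(i) There is a map $I_wE\to I_{ws}E$ whose kernel and cokernel are nonzero and
$s$-null.

(ii) If $s\in S$ and $M$ is a graded $\bbE$-module isomorphic to $I_wE$, then
$M$ and $\kappa_sM$ have the same lowest degree and the same highest degree.
\end{lem}

\pf
(i) The unit and the counit preserve heights, so their composite on $I_wE$ is a
scalar. If the scalar were nonzero, the head $L$ of $I_wE$ would by naturality
be a summand of $\theta_sL$, contrary to (1.1). So the unit maps $I_wE$ into
$I_{ws}E$. Its kernel is $s$-null. So is its cokernel, since the two modules
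have isomorphic translates to the wall by (1.2.i). The heights of $I_{ws}E$ are
those of $I_wE$ shifted by a positive number, so the map is neither injective
nor surjective.

(ii) Let $M$ have extreme degrees $a\leq b$, and let $\kappa_sM$ have extreme
degrees $a'\leq b'$. In each module the extreme components are the simple head
and the simple socle. By (1.2.iii) the head of $M$ and the socle of $\kappa_sM$
are $s$-free. By (i) the socle of $M$ and the head of $\kappa_sM$ are $s$-null.
So (1.4.ii) gives $a'<a+1$ and $b>b'-1$. Conversely (1.4.i) gives $a'\geq a$,
and (1.4.ii, iii) give $b\leq b'$.
\qed

\para{3.3}
As $\chi$ is supported on $\frg_J$, it has an associated cocharacter with
values in $G_J$. After conjugating $\chi$ and the modules by $G_J$, we may
assume that this cocharacter has values in $T$ and that still $\chi(\frb)=0$.
Then $\frb$ is a fixed point of $\cB_\chi$, and the filtrations on the
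$I_{w_i}Q$ in (2.3) come from gradings.

We claim that the $I_{w_i}Q^j$ are graded submodules. This is trivial for
$J=\emptyset$. Otherwise the image of $\bigcap_{s\in J}t_sQ^j$ in $Q_j$ has
only $J$-free factors, so (2.1) gives
\[
Q^{j+1}/\bar\frm^kQ=r_J\Bigl(\bigl(\,\bigcap_{s\in J}t_sQ^j\bigr)
/\bar\frm^kQ\Bigr).
\]
By (1.2) the functor $I_1$ commutes with the operations in this formula, and
they all preserve graded submodules. The claim follows for $i=0$ by induction
on $j$, and then for all $i$ by applying the $\kappa_s$.

\begin{lem}
The head of $I_1Q_j$ is concentrated in degree $j$. The socle of $I_{w^J}Q_j$
is concentrated in degree $j+D$.
\end{lem}

\pf
Suppose the first claim fails. By (2.3) and (3.1.a) there is $Y$ with
$Q^{j+1}\subsetneq Y\subseteq Q^j$ and $I_1Y\subseteq F^{j+1}$. The submodule
generated by the degree $j$ part of $Y$ contains $\soc Q$. So by (G1) we have
$\soc Q\subseteq\bar\frm^a\rad^bY$ for some $a,b$ with $2a+b=2n-j$. Then
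\[
I_1\soc Q\subseteq\frm^a\rad^bI_1Y\subseteq F^{2n+1}.
\]
But $I_1\soc Q\simeq I_1E_0$ has $L_0$ as a quotient by (1.2.1). This
contradicts (2.3.2).

Write $I=I_{w^J}$, and suppose the second claim fails. By (2.3) and (3.1.b)
there is $Y$ with $Q^{j+1}\subseteq Y\subsetneq Q^j$ and $F^{j+D}\subseteq IY$.
By (G1) we have $\bar\frm^a\rad^b(Q/Y)\neq0$ for some $a,b$ with $2a+b=j$. Thus
\[
Y'=\{x\in Q/Y\mid\bar\frm^ax\subseteq\soc^b(Q/Y)\}
\]
is a proper submodule of $Q/Y$. The image $X$ of $F^D$ in $I(Q/Y)$ satisfies
$\rad^b\frm^aX=0$, so $X\subseteq IY'$ by (3.1.b). Hence $F^D\subseteq IQ^1$,
and by (2.3.2) the module $IE_0=IQ/IQ^1$ does not contain $L_0$. But
$IE_0\simeq I\soc Q$ is a nonzero submodule of $\bP$, a contradiction.
\qed

\para{3.4}
Let $E'$ be a simple summand of $Q_j$. Graded indecomposable modules are
indecomposable, so $I_1Q_j$ has a graded summand $M\simeq I_1E'$. Then
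$\kappa_{s_i}\cdots\kappa_{s_1}M\simeq I_{w_i}E'$ is a graded summand of
$I_{w_i}Q_j$. Its extreme degrees are independent of $i$ by (3.2.ii), and they
are $j$ and $j+D$ by (3.3).

This summand has a simple head and a simple socle. It is a module over
$\bbE/\frm\bbE$, which is generated in degrees $0$ and $1$ by (G1). By
\cite[Prop.~2.4.1]{BGS} its radical series and its socle series both coincide
with the grading filtration. Every element of $\JW$ is some $w_i$ for a
suitable reduced expression, and for regular $\mu$ the functor in (2.4.1) is an
equivalence. Thus

\begin{thm}
If $\chi$ is $J$-split and $E$ is simple of $p$-regular highest weight, then
$\Delta_J(E)$ is rigid of Loewy length $1+\dim G/P_J$.
\end{thm}

\para{3.5}
Now let $E$ be simple of arbitrary highest weight $\nu$. Put $d=d_J(\nu)$ and
$m=D-d$. Let $\nu'$ be the conjugate of $\nu$ under $W_J\ltimes p\bbZ R_J$
lying in the closure of the $G_J$-alcove of $\lambda$. Write
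$E\simeq\bar T_\lambda^{\nu'}E'$ with $E'$ simple, and let
$\mu\in\overline{A^-}\cap W_a\bullet\nu$.

Inside that $G_J$-alcove take a generic short segment passing very close to
$\nu'$, in a direction orthogonal to $R_J$ and positive on $R^+\setminus R_J$.
It crosses, upwards, the $m$ hyperplanes through $\nu'$ that belong to roots
outside $R_J$. This yields $x_0,\dots,x_m\in\JW_a$ with $x_i\bullet\mu=\nu'$,
each pair of consecutive terms being as in (1.2.iii).

By (3.2.i) there are maps $I_{x_{i-1}}E'\to\rad I_{x_i}E'$ which
$T_\lambda^\mu$ turns into isomorphisms onto $T_\lambda^\mu I_{x_i}E'$. Their
composite sends $\rad^{d+1}I_{x_0}E'$ into $\rad^{D+1}I_{x_m}E'$, which is zero
by (3.4). Hence $T_\lambda^\mu\rad^{d+1}I_{x_0}E'=0$, and we obtain

\begin{thm}
If $\chi$ is $J$-split, the $T_\lambda^\mu\rad^iI_{x_0}E'$ form a filtration of
$\Delta_J(E)$ with semisimple layers, which vanish for $i>d_J(\nu)$. In
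particular $(*)$ holds.
\end{thm}

Together with (2.4), (2.5) and (3.4), this proves parts (i)--(iii) of
Theorem~1.

We shall need a supplement when $W_\mu=W_K$ with $K\subseteq S$. Take $w$, $y$
and $E'$ as in (2.4). By (1.2.ii) the module $T_\mu^\lambda\Delta_J(E)$ has
$I_wE'$ as a quotient and $I_{wy}E'$ as a submodule. So the head of $I_wE'$ and
the socle of $I_{wy}E'$ are $K$-free. By (1.4.ii) and (3.4),
\begin{equation}
\text{the only $K$-free factor of $\rad^dI_wE'$ is $\soc I_{wy}E'$, and it
lies in $\rad_d$.}
\end{equation}

\para{3.6}
Suppose that $\chi$ has standard Levi form, and take $J=J(\chi)$. Then $\chi$
is $J$-split and $I_wE_0=Z(w\bullet\lambda)$. The Grothendieck group of graded
$\bbE$-modules is the equivariant $K$-group $K^{\Gm}(\cB_\chi)$. By \cite{BM}
the classes $[L]$ of the simple modules of degree $0$ are, up to signs and a
common normalization, the images of Lusztig's canonical basis \cite{L}.

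Let $[\frb]$ be the class of the skyscraper sheaf at the fixed point $\frb$,
twisted so that the head of $Z(\lambda)$ has degree $0$. By (1.2.iii),
(3.2.ii) and (3.4), for $w=s_1\cdots s_r\in\JW$ reduced we have
\[
\sum_{i,L}v^i\,[\rad_iZ(w\bullet\lambda):L]\,[L]
=(\theta_{s_r}-v^{-1})\cdots(\theta_{s_1}-v^{-1})[\frb].
\]
The layers of the filtration in (3.5) are obtained from the regular ones by
discarding the factors killed by $T_\lambda^\mu$. For $\chi=0$ that filtration
is the radical series \cite{AbK}. We shall see in (4.3) that for $\chi\ne0$ it
need not be.

\begin{center}
$4^\circ$ {\bf Failure of rigidity}
\end{center}

Let $G=SL_N$. We now write $S_a=\{s_0,\dots,s_{N-1}\}$ in the usual cyclic
numbering, with $s_0\notin W$, and identify $s_i$ with $i$. The fundamental
weights are denoted $\varpi_i$.

\para{4.1}
Call two simple modules of $\cC$ \emph{linked} if they have a nonsplit
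extension in at least one order. If $L$ is $s$-free and linked to an $s$-null
$L'$, then $L'$ occurs in $\theta_sL$. Indeed the extension $X$ is a quotient
or a submodule of $\theta_sX=\theta_sL$. The following is the argument behind
the star operations of \cite{KL}.

\begin{lem}
Let $L'$ be $t$-free and $s$-null. Suppose it is linked to a simple $L$ which
is $s$-free and $t$-null. Then $st\neq ts$, and if $st$ has order $3$ there is
only one such $L$.
\end{lem}

\pf
We have $\theta_t\theta_sL\neq0=\theta_s\theta_tL$, so $st\neq ts$ by (T2). If
$st$ has order $3$, then (T2) gives
$\theta_t\theta_s\theta_t-\theta_t=\theta_s\theta_t\theta_s-\theta_s$ on
classes. Hence $[\theta_t\theta_s\theta_tL']=[\theta_tL']$. Two such modules
$L$ would both occur in $\theta_tL'$, and would give
$[\theta_s\theta_tL':L']\geq2$. This contradicts the last equality.
\qed

\para{4.2}
Let $N=5$, and let $\chi$ be generic among the forms vanishing on
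$\frp_{\{2\}}$. Then $\chi$ is subregular and $J(\chi)=\{1,3,4\}$. By
\cite{J99a} the simples of $\cC$ are $L_0,\dots,L_4$, where $L_i$ is $s_j$-null
exactly for $j=i$, and each occurs once in a baby Verma module of standard Levi
form. By (G3) and the connectedness of $\cB_\chi$, each occurs once in
$Z(\lambda)$. By (4.1), $L_i$ and $L_j$ with $i\ne j$ can be linked only if
$j\equiv i\pm1\bmod5$.

The head of $Z(\lambda)$ is $L_0$, by (1.2.1) with $J=\emptyset$. By (1.2.iv)
with $J=J(\chi)$ we have $r_{s_i}Z(\lambda)=I_1r_{s_i}E_0=0$ for $i=1,3,4$. So
the socle is $L_2$. Every factor lies on a chain of nonsplit extensions from
the head to the socle. These chains must be $L_0,L_1,L_2$ and
$L_0,L_4,L_3,L_2$. Read from the top, the radical layers and the socle layers
are therefore
\[
L_0\mid L_1\oplus L_4\mid L_3\mid L_2
\qquad\text{and}\qquad
L_0\mid L_4\mid L_1\oplus L_3\mid L_2 .
\]

\begin{prop}
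For $SL_5$ and this $\chi$, the module $Z(-2\rho)$ is not rigid.
\end{prop}

\para{4.3}
Finally we turn to singular weights with $\chi$ of standard Levi form. Equality
in $(*)$ already fails for $SL_3$. If $J=J(\chi)=\{1\}$ and
$\nu+\rho=-\varpi_2$, then $d_J(\nu)=2$, while $Z(\nu)$ has only two
composition factors \cite{J99a}. Rigidity fails for $SL_4$.

\begin{prop}
Let $G=SL_4$, let $\chi$ have standard Levi form with $J(\chi)=\{1\}$, and let
$\mu+\rho=-\varpi_1-\varpi_3$. Then $Z(\mu)$ has Loewy length $5$ and is not
rigid.
\end{prop}

\pf
We use two known facts. For this $\chi$ the simple modules of a block
correspond to the $\langle s_1\rangle$-orbits on its weights modulo $p\Lambda$
\cite[\S10]{J98}. Each of them occurs in every baby Verma module of the block
\cite[\S C]{J99b}.

\emph{Step 1: the simple modules.}
Put $\tau(L)=\{i\mid\theta_{s_i}L\neq0\}$. By (T1) and the first fact, the
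number of $L$ with $\tau(L)\supseteq K$ is $7$ for $K=\{2\}$, is $3$ for
$K=\{1,2\}$ or $\{2,3\}$, is $4$ for $K=\{0,2\}$, and is $1$ for $|K|=3$. By
inclusion and exclusion, the number of $L$ with $\tau(L)=\{2\}$ plus the number
with $\tau(L)=S_a$ is $7-10+3=0$.

So the $\{1,2\}$-free simples are $L_0$, $L'$ and $L''$, with $\tau$ equal to
$\{1,2,3\}$, $\{1,2\}$ and $\{0,1,2\}$ respectively. Translation to a vertex of
$A^-$ shows that $L_0$ and $L''$ each occur once in $Z=Z(\lambda)$.

The form $\chi$ is also $\{1,3\}$-split. Let $M$ be the module $I_1E_0$ for
$J=\{1,3\}$, which is a quotient of $Z$. By (3.5.1), the index of the last
radical layer containing a $K$-free factor is as follows.
\[
\begin{array}{c|ccc}
K&\{2\}&\{1,2\}&\{2,3\}\\ \hline
Z&4&3&2\\
M&3&2&2
\end{array}
\]

\emph{Step 2: the Loewy length.}
The translate of $M$ to the $\{2,3\}$-facet is a baby Verma module. It has a
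simple head, a simple socle and at least three factors, so its Loewy length is
at least $3$. By the table, translation from $\mu$ to that facet kills the
socle of $T_\lambda^\mu M$. Hence $\ell\ell(T_\lambda^\mu M)\geq4$.

By the table again, $T_\lambda^\mu M$ is a proper quotient of $Z(\mu)$, whose
socle is simple. So $\ell\ell(Z(\mu))\geq5$, with equality by (3.5).

Suppose now that $Z(\mu)$ is rigid. Then the filtration
$T_\lambda^\mu\rad^iZ$, which has length $5$, is its radical series. So
$T_\lambda^\mu\rad^iM$ is the radical series of $T_\lambda^\mu M$. It follows
that
\begin{equation}
\text{each $s_2$-free factor of $\rad_2M$ is linked to an $s_2$-free factor of
$\rad_1M$.}
\end{equation}
Indeed, otherwise the extension of $\rad_1M$ by that factor would split after
translation.

\emph{Step 3: $L'$ occurs in $\rad_2M$.}
By (1.2.iii) the module $Z(s_2s_1\bullet\lambda)$ embeds in
$\theta_{s_0}Z(s_2s_1s_0\bullet\lambda)$, so its socle is $s_0$-free. By
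(3.5.1) this socle is $L''$, and it lies in $\rad_3Z$. Thus every
$\{1,2\}$-free factor of $\rad M$ is $L'$, and by the table one of them lies in
$\rad_2M$.

\emph{Step 4: $L'$ occurs only once in $M$.}
The head of $Z(s_3\bullet\lambda)$ is $\{1,2\}$-free by (3.5), and it is
$s_3$-null and $s_0$-null by (3.2.i). So it is $L'$. Let
$\mu'+\rho=-\varpi_3$. Then $V=T_\lambda^{\mu'}L'$ has a highest weight vector
$u$ of weight $s_3\bullet\mu'$. This weight takes the values $-1$ and $-2$ on
$\alpha_1^\vee$ and $\alpha_2^\vee$. Let $f_\alpha$ span $\frg_{-\alpha}$. Two
applications of $\mathfrak{sl}_2$-theory give
\[
f_{\alpha_1+\alpha_2}^{\,p-1}f_{\alpha_2}^{\,p-2}u\neq0 .
\]
So, for the height attached to $J=\{1,3\}$, the extreme heights of $V$ differ
by at least $2p-3$.

Shift heights so that $T_\lambda^{\mu'}M$ lives in $[-4(p-1),0]$. Its component
of height $0$ belongs to its head $T_\lambda^{\mu'}L_0$. Its component of
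height $-4(p-1)$ belongs to its socle, which is $V$. Heights are determined
modulo $p$ by the action of $\operatorname{Lie}T$, and $s_3\bullet\mu'$ has the
same height as $\mu'$. So a second factor $V$ would live in $[-3p+4,-p]$. This
interval has length $2p-4$, which is too short.

\emph{Step 5: the contradiction.}
By (1) and Step 3, $L'$ is linked to an $s_2$-free factor $L$ of $\rad_1M$.
This $L$ is also linked to the head $L_0$. By Steps 3 and 4 it is $s_1$-null.
Since $L'$ is $s_1$-free and $s_3$-null, and $s_1s_3=s_3s_1$, (4.1) shows that
$L$ is $s_3$-null. By Step 1, $\tau(L)=\{0,2\}$.

Thus $L$ is $s_0$-free and $s_1$-null, and it is linked to two distinct simples
$L_0$ and $L'$ which are both $s_1$-free and $s_0$-null. This contradicts
(4.1).
\qed

\medskip
The two propositions of this section prove part (iv) of Theorem~1.

\end{document}
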